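\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{On the stability of viscous shocks\\ near a broken saddle connection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bolotin and Treschev constructed a piece-wise linear system of viscous conservation laws in which
two spectrally stable shocks merge into an unstable one. We give a short proof of their theorem:
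the spectral problem is reduced to two scalar Cauchy problems, and the unstable eigenvalue is found
by one passage to the limit. The leading coefficient of this eigenvalue given in their preprint
needs a correction, and so does the condition of instability. We show that the corrected condition
is also necessary.
\end{abstract}

\section{Introduction}

A viscous shock for the system of conservation laws
$$
  \partial_t u+\partial_x F(u)=\partial_x^2u,\qquad u=u(x,t)\in\mR^n,
$$
is a traveling wave $u=\gamma(\xi)$, $\xi=x-Wt$, which has limits $u^\pm$ as $\xi\to\pm\infty$.
After one integration the equation for its profile becomes
$$
  u'=f(u),\qquad f(u)=F(u)-Wu+\mbox{const},
$$
so $\gamma$ is a heteroclinic of the field $f$. In the moving frame, small perturbations of the
wave are governed by the operator $\calL v=(v'-\partial f(\gamma)v)'$. We call $\lambda$ an
eigenvalue if the problem
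\begin{equation}
\label{eq:spectral}
  v'=\partial f(\gamma)v+z,\quad z'=\lambda v,\qquad v(\pm\infty)=z(\pm\infty)=0,
\end{equation}
has a nonzero solution. For example, $(v,z)=(\gamma',0)$ is a solution for $\lambda=0$.
The shock is spectrally stable if $\calL$ has no spectrum in
$$
  \Pi=\{\lambda\in\mC:\re\lambda\ge0,\ \lambda\ne0\},
$$
and unstable if there is an eigenvalue with $\re\lambda>0$.

Gardner and Zumbrun \cite{GZ} obtained criteria of instability from the behavior of the Evans
function at $\lambda=0$. Profiles close to a chain of a Lax shock and an undercompressive shock are
discussed from this point of view in \cite{BLZ}.

Bolotin and Treschev \cite{BT} proposed piece-wise linear discontinuous fields as a class where
eigenvalues can be computed explicitly. The subject of this paper is their bifurcation theorem
\cite[Theorem 3]{BT}. It deals with a family $f^\eps$ of planar fields with two saddles
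$u^-,u^\times$ and a stable node $u^+$ such that:
\begin{itemize}
\item for $\eps=0$ there are spectrally stable shocks from $u^-$ to $u^\times$ and from $u^\times$
to $u^+$;
\item for small $\eps>0$ they merge into one shock from $u^-$ to $u^+$, which has an eigenvalue
$c\eps+o(\eps)$ with an explicit coefficient $c$, positive for suitable parameters.
\end{itemize}

The merged profile spends a time of order $|\log\eps|$ near $u^\times$. In \cite{BT} all solutions
are carried across this interval by a $4\times4$ transfer matrix with entries as large as $1/\eps$.
The resulting $4\times4$ determinant is divided by $\lambda$ and expanded in $3\times3$ minors,
with a separate remainder estimate for each entry.

We take as the only unknowns the displacements of the two points where the profile crosses the
lines of discontinuity. Each displacement determines one component of the eigenfunction: the first
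component is continued from right to left, and the second from left to right. In these directions
the fast exponentials decay, so no large terms arise. What remains is a $2\times 2$ determinant
$D(\lambda)$, and $D(\eps\zeta)/\eps$ tends to a linear function of $\zeta$. No remainder estimates
are needed.

Our value of $c$ differs from the one printed in \cite{BT}. The printed formula contains an
arithmetical slip, and the theorem is false with it, see Remark \ref{rem:constant}. We prove the
theorem with the corrected coefficient for all values of the parameters allowed in
\cite{BT}.\footnote{All references to \cite{BT} are to the arXiv text. We have not seen the journal
version or its one-page erratum \cite{BTerr}, and so claim no priority for the correction.
The separate theorem of \cite{BT} on overcompressive shocks is not considered here.}

The example, the matching conditions at a discontinuity, and the sign argument of
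Section~\ref{sec:single} come from \cite{BT}. The jump of $v$ is given by the classical saltation
matrix, and its interpretation through the shift of the crossing time is also classical, see
\cite{AG} and the survey \cite{Coombes}. Passing to a primitive of $v$ is a standard device
\cite{Good,MN}, and reduction to one unknown per front is familiar from the theory of multi-pulses
\cite{Sand}. However, no result of these papers is used in the proofs.

In Section \ref{sec:match} we set up the spectral problem for discontinuous fields. Its derivation
by smoothing is deferred to the Appendix. Section \ref{sec:example} contains the example and the
statements. The bifurcation theorem is proved in Sections \ref{sec:single} and \ref{sec:proof}.
Section \ref{sec:sharp} is a supplement which shows that there are no other unstable eigenvalues.

\section{Matching at discontinuities}
\label{sec:match}

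Let $f=f^\pm$ for $\pm\langle\bn,u\rangle>0$, where $f^\pm$ are smooth fields on $\mR^n$. Suppose
that a trajectory $\gamma$ crosses the hyperplane $\Sigma=\{\langle\bn,u\rangle=0\}$ at $\xi=0$
transversely: $\langle\bn,\gamma'(\pm0)\rangle>0$. Square brackets will denote the jump of a
function, $[v]=v(+0)-v(-0)$. As in \cite{BT}, system (\ref{eq:spectral}) is supplemented at each
such crossing by the conditions
\begin{equation}
\label{eq:match}
  [z]=0,\qquad [v]=\alpha[\gamma'],\qquad
  \alpha=\frac{\langle\bn,v(-0)\rangle}{\langle\bn,\gamma'(-0)\rangle}.
\end{equation}
Equivalently: {\it $z$ is continuous, and for some number $\alpha$ the vector $v-\alpha\gamma'$ is
continuous at the crossing and is tangent to $\Sigma$ there.} Up to sign, $\alpha$ is the first
order shift of the crossing time produced by the perturbation $v$.

These conditions are the result of smoothing. Take a smooth function $\phi:\mR\to[0,1]$ equal to
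$0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and set
$$
  f^\mu(u)=f^-(u)+\phi(\langle\bn,u\rangle/\mu)\,\big(f^+(u)-f^-(u)\big),\qquad \mu>0.
$$
Let $\gamma^\mu$ be the trajectory of $f^\mu$ with $\gamma^\mu(0)=\gamma(0)$.

\begin{prop}
\label{prop:smooth}
As $\mu\to0$, the solution of $v'=\partial f^\mu(\gamma^\mu)v+z$, $z'=\lambda v$ with given data at
$\xi=0$ converges, for small $\xi\ne0$, to the solution of the differential equations
(\ref{eq:spectral}) which has the same data at $\xi=-0$ and satisfies (\ref{eq:match}).
\end{prop}

This fact is due to \cite{BT}. A short proof is given in Section \ref{sec:app}.

From now on $n=2$, the number of crossings is finite, and between crossings $\partial f(\gamma)$ is
a constant nondegenerate diagonal matrix $Q$. For $\lambda\ne0$ put $y=z/\lambda$. Then $y$ is
continuous, $y'=v$, and between crossings each component of $y$ satisfies a scalar equation
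\begin{equation}
\label{eq:scalar}
  y_j''=hy_j'+\lambda y_j,
\end{equation}
where $h\ne0$ is the corresponding diagonal entry of $Q$. Its characteristic roots are
\begin{equation}
\label{eq:roots}
  p(h)=h\rho_h,\qquad q(h)=h(1-\rho_h)=-\frac{\lambda}{p(h)},\qquad
  \rho_h=\frac{1+\sqrt{1+4\lambda/h^2}}{2}.
\end{equation}
We use the principal square root, so these functions are analytic in $\lambda$ outside
$(-\infty,-h^2/4]$. At $\lambda=0$ the fast root $p(h)$ equals $h$, and the slow root $q(h)$
vanishes.

\begin{lem}
\label{lem:roots}
If $\lambda\in\Pi$, then $\re\rho_h>1$. Hence $\re p(h)$ has the sign of $h$, and $\re q(h)$ has the
opposite sign.
\end{lem}

Indeed, $s=\sqrt{1+4\lambda/h^2}$ satisfies $(\re s)^2=1+4\re\lambda/h^2+(\im s)^2>1$.
\qed

\begin{rem}
\label{rem:resolvent}
Regard $\calL$ as an operator in $L^2$, defined on piece-wise $H^2$ functions which satisfy
(\ref{eq:match}) with $z=v'-Qv$. Then its spectrum in $\Pi$ consists of eigenvalues only.
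Indeed, by Lemma \ref{lem:roots} no characteristic root is imaginary, so on each interval the
equation $(\calL-\lambda)v=g\in L^2$ has an $H^2$ solution given by the Fourier transform. If there
are $m$ crossings, the square integrable solutions of the homogeneous equations contribute $4m$
constants, and (\ref{eq:match}) gives $4m$ linear equations for them. If $\lambda$ is not an
eigenvalue, this system is uniquely solvable.
\end{rem}

\section{The example}
\label{sec:example}

The family constructed in \cite{BT} is
$$
  f^\eps(u)=
  \begin{cases}
    \diag(\nu^-,\kappa^-)\,(u-u^-), & u_1>-1,\ u_2<-1,\\
    \diag(\kappa,\nu)\,(u-u^\times), & u_1>-1,\ u_2>-1,\\
    \diag(\kappa^+,\nu^+)\,(u-u^+), & u_1<-1,
  \end{cases}
$$
where
$$
  u^-=(0,-2),\qquad u^\times=(\eps,\eps),\qquad u^+=(-2,\chi),
$$
and the fixed parameters satisfy
$$
  \nu^-<0<\kappa^-,\qquad \nu<0<\kappa,\qquad \nu^+,\kappa^+<0,\qquad \chi\in\mR.
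$$
Our $\kappa,\nu$ are denoted by $\kappa^\times,\nu^\times$ in \cite{BT}. The additional assumption
$\nu^+<\kappa^+$ made there will not be needed.

For $\eps=0$ a heteroclinic $\gamma^-$ goes from $u^-$ to $u^\times$ along the $u_2$-axis and
crosses the line $u_2=-1$. Another heteroclinic $\gamma^+$ leaves $u^\times$ along the $u_1$-axis,
crosses the line $u_1=-1$, and tends to $u^+$. For $\eps>0$ the separatrix going up from $u^-$
passes to the left of $u^\times$ and becomes a heteroclinic $\gamma^\eps$ from $u^-$ to $u^+$ which
crosses both lines. All these crossings are transverse.

\begin{theo}
\label{theo:main}
\begin{itemize}
\item For $\eps=0$ the shocks $\gamma^\pm$ have no spectrum outside
$\{\re\lambda<0\}\cup\{0\}$.
\item For all sufficiently small $\eps>0$ the shock $\gamma^\eps$ has a real eigenvalue
\begin{equation}
\label{eq:c}
  \lambda(\eps)=c\eps+o(\eps),\qquad c=\frac{\nu^-\kappa^2(2+\chi)}{4(\kappa-\nu^-)}.
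\end{equation}
\end{itemize}
\end{theo}

\begin{cor}
For $\chi<-2$ and small $\eps>0$ the shock $\gamma^\eps$ is unstable.
\end{cor}

The next theorem shows that this condition is sharp.

\begin{theo}
\label{theo:sharp}
Let $\eps>0$ be sufficiently small. If $\chi<-2$, then $\lambda(\eps)$ is the only eigenvalue of
$\gamma^\eps$ in $\Pi$. If $\chi\ge-2$, then there are no eigenvalues in $\Pi$.
\end{theo}

\begin{rem}
\label{rem:constant}
In \cite[Theorem 3]{BT} the factor $2+\chi$ in (\ref{eq:c}) is replaced by $2+\chi/\nu$, and
instability is asserted for $\chi>-2\nu$. Since $-2\nu>0$, Theorem \ref{theo:sharp} rules this out.
The slip is in the last computation of \cite[Section 5]{BT}. At $\eps=\lambda=0$ the matrix called
$\Phi_1$ there has the determinant
$$
  \begin{vmatrix}
    2 & \chi\nu^+/\nu & 1/\nu-1/\nu^+\\
    -\kappa^2 & \kappa^2 & 0\\
    0 & -\chi\nu^+ & -1
  \end{vmatrix}
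  =-\kappa^2(2+\chi),
$$
whereas the value $-\kappa^2(2+\chi/\nu)$ is used. With this repair the calculation of \cite{BT}
also gives (\ref{eq:c}).
\end{rem}

\section{Shocks with one discontinuity}
\label{sec:single}

The first statement of Theorem \ref{theo:main} is contained in the following proposition,
cf.\ \cite[Theorem 1]{BT}.

\begin{prop}
Suppose that a heteroclinic has exactly one crossing, which is transverse and lies on a line
$u_i=\mbox{\rm const}$, and that $\partial f$ is a constant nondegenerate diagonal matrix on each
side. Then there is no spectrum in $\Pi$.
\end{prop}

\noindent{\it Proof}.
By Remark \ref{rem:resolvent} it is enough to exclude eigenvalues. Let the crossing be at $\xi=0$,
and let $y$ be a decaying solution with $\lambda\in\Pi$. By Lemma \ref{lem:roots},
$$
  y_j(\xi)=y_j(0)e^{\sigma_j^\pm\xi}\quad\mbox{for }\pm\xi>0,\qquad \re\sigma_j^+<0<\re\sigma_j^-.
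$$
Hence an equality $y_j'(+0)=b\,y_j'(-0)$ with $b>0$ is possible only if $y_j\equiv0$.
By (\ref{eq:match}), the normal component $y_i$ satisfies it with $b=\gamma_i'(+0)/\gamma_i'(-0)>0$.
So $y_i\equiv0$ and $\alpha=0$. Then the other component satisfies it with $b=1$, and vanishes too.
\qed

\section{Proof of Theorem \ref{theo:main}}
\label{sec:proof}

\subsection{The curve $\gamma^\eps$}

Let $\gamma=\gamma^\eps$ cross the line $u_2=-1$ at $\xi=0$ and the line $u_1=-1$ at $\xi=\ell$.
Then
\begin{equation}
\label{eq:gamma}
  \gamma(\xi)=\big(\eps-\eps e^{\kappa\xi},\ \eps-(1+\eps)e^{\nu\xi}\big)\quad
  \mbox{for }0\le\xi\le\ell,\qquad e^{-\kappa\ell}=\frac{\eps}{1+\eps}.
\end{equation}
As $\eps\to0$, we have $\ell\to\infty$, $\eps\ell\to0$ and $\gamma_2(\ell)\to0$. Hence the jump of
$\gamma_2'$ at $\ell$ is
\begin{equation}
\label{eq:J}
  J=\nu^+(\gamma_2(\ell)-\chi)-\nu(\gamma_2(\ell)-\eps)\to-\chi\nu^+.
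\end{equation}

Let $\alpha$ and $\beta$ be the coefficients in (\ref{eq:match}) at $0$ and at $\ell$. Since
$\gamma'(-0)=(0,\kappa^-)$ and $\gamma_1'(\ell+0)=\kappa^+$, the matching conditions for the normal
components are
\begin{equation}
\label{eq:normal}
\begin{aligned}
  y_2'(-0)&=\kappa^-\alpha, &\qquad y_2'(+0)&=-(1+\eps)\nu\alpha,\\
  y_1'(\ell+0)&=\kappa^+\beta, &\qquad y_1'(\ell-0)&=-(1+\eps)\kappa\beta,
\end{aligned}
\end{equation}
and for the tangential components
\begin{equation}
\label{eq:tangent}
  [y_1'](0)=-\eps\kappa\alpha,\qquad [y_2'](\ell)=J\beta.
\end{equation}

\subsection{Equation for the eigenvalues}

Let $\lambda\in\Pi$. By Lemma \ref{lem:roots}, decay at infinity means that
\begin{equation}
\label{eq:decay}
\begin{aligned}
  y_1'&=q(\nu^-)y_1, &\quad y_2'&=p(\kappa^-)y_2, &\qquad &\xi<0,\\
  y_1'&=p(\kappa^+)y_1, &\quad y_2'&=p(\nu^+)y_2, &\qquad &\xi>\ell.
\end{aligned}
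\end{equation}
So the left column of (\ref{eq:normal}) says that $y_2(0)=\alpha/\rho_{\kappa^-}$ and
$y_1(\ell)=\beta/\rho_{\kappa^+}$. Together with the right column, these are Cauchy data for $y_2$
at $0$ and for $y_1$ at $\ell$. Therefore
\begin{equation}
\label{eq:y}
  y_1(\xi)=\beta\ph_1(\xi-\ell),\qquad y_2(\xi)=\alpha\ph_2(\xi),\qquad 0\le\xi\le\ell,
\end{equation}
where both functions $\ph_j$ solve a problem of the same form:
$$
  \ph_j''=h\ph_j'+\lambda\ph_j,\qquad \ph_j(0)=1/\rho_k,\quad \ph_j'(0)=-(1+\eps)h.
$$
Here $(h,k)=(\kappa,\kappa^+)$ for $j=1$ and $(h,k)=(\nu,\kappa^-)$ for $j=2$. The solution is
\begin{equation}
\label{eq:AB}
  \ph_j(t)=A_je^{q(h)t}-B_je^{p(h)t},\qquad
  A_j=\frac{1+\eps+\rho_h/\rho_k}{2\rho_h-1},\quad B_j=A_j-\frac1{\rho_k}.
\end{equation}

Conversely, for any $(\alpha,\beta)\ne0$, the function (\ref{eq:y}), extended continuously by
(\ref{eq:decay}), is a nonzero decaying solution which satisfies (\ref{eq:normal}). Its tangential
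jumps are $[y_1'](0)=R_1\beta$ and $[y_2'](\ell)=R_2\alpha$, where
$R_1=\ph_1'(-\ell)-q(\nu^-)\ph_1(-\ell)$ and $R_2=p(\nu^+)\ph_2(\ell)-\ph_2'(\ell)$. Explicitly,
\begin{equation}
\label{eq:R}
\begin{aligned}
  R_1&=A_1\big(q(\kappa)-q(\nu^-)\big)e^{-q(\kappa)\ell}
       -B_1\big(p(\kappa)-q(\nu^-)\big)e^{-p(\kappa)\ell},\\
  R_2&=A_2\big(p(\nu^+)-q(\nu)\big)e^{q(\nu)\ell}
       -B_2\big(p(\nu^+)-p(\nu)\big)e^{p(\nu)\ell}.
\end{aligned}
\end{equation}
Thus the remaining conditions (\ref{eq:tangent}) are $R_1\beta=-\eps\kappa\alpha$ and
$R_2\alpha=J\beta$. This proves

\begin{prop}
\label{prop:D}
A number $\lambda\in\Pi$ is an eigenvalue of $\gamma^\eps$ if and only if
$$
  D(\lambda):=R_1R_2+\eps\kappa J=0.
$$
\end{prop}

Formulas (\ref{eq:AB}) and (\ref{eq:R}) also define $D$ as an analytic function in a disc around
$\lambda=0$ independent of $\eps$, and $D(\bar\lambda)=\overline{D(\lambda)}$.

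\subsection{Passage to the limit}
\label{sec:limit}

Fix any $M>|c|$, put $\lambda=\eps\zeta$, and let $\eps\to0$. All the limits below are uniform for
$|\zeta|\le M$. By (\ref{eq:roots}) and (\ref{eq:AB}),
$$
  \rho_h\to1,\qquad p(h)\to h,\qquad q(h)/\eps\to-\zeta/h,\qquad A_j\to2,\qquad B_j\to1.
$$
Since $\eps\ell\to0$ and $p(h)=h-q(h)$, we get from (\ref{eq:gamma})
$$
  e^{\pm q(h)\ell}\to1,\qquad e^{-p(\kappa)\ell}/\eps\to1,\qquad e^{p(\nu)\ell}\to0.
$$
Substitution in (\ref{eq:R}) gives
$$
  \frac{R_1}{\eps}\to2\zeta\Big(\frac1{\nu^-}-\frac1\kappa\Big)-\kappa,\qquad R_2\to2\nu^+,
$$
and so, by (\ref{eq:J}),
$$
  \frac{D(\eps\zeta)}{\eps}\to
  \nu^+\Big(\frac{4(\kappa-\nu^-)}{\kappa\nu^-}\,\zeta-\kappa(2+\chi)\Big)
  =\frac{4\nu^+(\kappa-\nu^-)}{\kappa\nu^-}\,(\zeta-c).
$$
By Rouch\'e's theorem, for small $\eps$ the function $D$ has exactly one zero $\lambda(\eps)$ in the
disc $|\lambda|<M\eps$, and this zero is simple. It is real by uniqueness, and
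$\lambda(\eps)/\eps\to c$ by uniform convergence. If $\lambda(\eps)>0$, which is the case for
$c>0$, then it is an eigenvalue by Proposition \ref{prop:D}.

If $\lambda(\eps)\le0$, it is an eigenvalue because every $\lambda\le0$ is one. For $\lambda=0$ take
$(v,z)=(\gamma',0)$. For $\lambda<0$ the characteristic roots of (\ref{eq:scalar}) have sum $h$ and
positive product, so the real parts of both have the sign of $h$. Since $\kappa^->0$, some nonzero
solution decays at $-\infty$. Continue it through the crossings by (\ref{eq:match}). Since
$\kappa^+,\nu^+<0$, it decays at $+\infty$ as well. This completes the proof of
Theorem \ref{theo:main}.
\qed

\begin{rem}
Thus for $c\le0$ the substance of (\ref{eq:c}) is not the existence of an eigenvalue, but the
position of the zero of the analytic continuation of $D$.
\end{rem}

\section{Proof of Theorem \ref{theo:sharp}}
\label{sec:sharp}

\begin{lem}
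\label{lem:bound}
There exists $M>|c|$ such that, for small $\eps>0$, all zeros of $D$ in $\Pi$ satisfy
$|\lambda|<M\eps$.
\end{lem}

\noindent{\it Proof}.
Put $N=\sqrt{1+|\lambda|}$. We write $a\asymp b$ if $a/b$ lies between positive constants
independent of $\lambda\in\Pi$ and $\eps\in(0,1]$. The square root in (\ref{eq:roots}) lies in the
sector $|\arg|<\pi/4$ and has modulus $\asymp N$. The same is then true for $\rho_h$, so
$$
  \re\rho_h\asymp N,\qquad \re(1/\rho_h)\asymp1/N,\qquad \re(\rho_h/\rho_k)>0.
$$
It follows that $|A_j|\asymp1/N$, $B_j=O(1/N)$, and $p(h),q(h)=O(N)$. Moreover,
\begin{align*}
  |q(\kappa)-q(\nu^-)|
  &=|\lambda|\,\Big|\frac1{\kappa\rho_\kappa}+\frac1{|\nu^-|\rho_{\nu^-}}\Big|
   \asymp\frac{|\lambda|}{N},\\
  |p(\nu^+)-q(\nu)|&=\big|\,|\nu^+|\rho_{\nu^+}+|\nu|(\rho_\nu-1)\big|\asymp N,
\end{align*}
because in each sum both terms have positive real parts. By Lemma \ref{lem:roots},
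$$
  |e^{-q(\kappa)\ell}|\ge1,\qquad |e^{q(\nu)\ell}|\ge1,\qquad
  |e^{-p(\kappa)\ell}|\le e^{-\kappa\ell}<\eps,\qquad |e^{p(\nu)\ell}|\le e^{\nu\ell}.
$$
Hence (\ref{eq:R}) gives, with a constant $C>0$,
$$
  |R_1|\ge\frac{|\lambda|}{C(1+|\lambda|)}-C\eps,\qquad |R_2|\ge\frac1C-Ce^{\nu\ell}.
$$
Since $e^{\nu\ell}\to0$ and $J$ is bounded, $D(\lambda)=0$ implies $R_1=O(\eps)$, and then
$\lambda=O(\eps)$.
\qed

\medskip

By Proposition \ref{prop:D}, Lemma \ref{lem:bound} and Section \ref{sec:limit}, the only possible
eigenvalue in $\Pi$ is $\lambda(\eps)$. For small $\eps$ it is positive if $\chi<-2$ and negative if
$\chi>-2$.

To treat $\chi=-2$, note that at $\lambda=0$ we have $A_j=2+\eps$, $B_j=1+\eps$, and
$\ph_2=\gamma_2+2$ on $[0,\ell]$. Therefore $R_1=-\eps\kappa$, $R_2=J+\nu^+(2+\chi)$, and
$$
  D(0)=-\eps\kappa\nu^+(2+\chi).
$$
So $\lambda(\eps)=0\notin\Pi$ for $\chi=-2$. Theorem \ref{theo:sharp} follows.
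\qed

\begin{rem}
The factor $2+\chi$ equals $\det(e_1,u^+-u^-)$, where $e_1=(1,0)$ is the outgoing characteristic
direction at $u^-$. This is the Lopatinski determinant of the Lax shock. Thus stability is lost
where this determinant changes sign, in agreement with the general picture of \cite{GZ,BLZ}.
\end{rem}

\section{Appendix}
\label{sec:app}

\noindent{\it Proof of Proposition \ref{prop:smooth}}.
Near $\gamma(0)$ the field $f^\mu$ is bounded, and $\langle\bn,f^\mu\rangle$ is bounded below by a
positive constant, uniformly in $\mu$. So $\gamma^\mu$ crosses the layer
$0\le\langle\bn,u\rangle\le\mu$ in a time $O(\mu)$. In the layer write
$$
  v=a\,g+r,\qquad g=f^\mu(\gamma^\mu),\quad \langle\bn,r\rangle=0,
$$
where $a$ is a scalar function. Since $g'=\partial f^\mu(\gamma^\mu)g$, the equations become
$$
  a'g+r'=\partial f^\mu(\gamma^\mu)r+z,\qquad z'=\lambda(ag+r).
$$
The derivative of $\phi(\langle\bn,u\rangle/\mu)$ in the direction $r$ is zero, so
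$|\partial f^\mu(\gamma^\mu)r|\le C|r|$ uniformly in $\mu$. The product of the first equation with
$\bn$ determines $a'$, and then the equation determines $r'$. We get a linear system for $(a,r,z)$
with uniformly bounded coefficients. Hence $a$, $r$ and $z$ change by $O(\mu)$ across the layer,
while $g$ changes from $\gamma'(-0)$ to $\gamma'(+0)+O(\mu)$. In the limit this is (\ref{eq:match})
with $\alpha=a(0)$. Outside the layer $f^\mu=f$, and the convergence follows from continuous
dependence on initial data.
\qed

\end{document}
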